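\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Optimal regularity of minimal mass blow-up]{Optimal regularity of minimal mass blow-up solutions for the 2D cubic Zakharov--Kuznetsov equation}
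\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite time blow-up at the mass of the ground state $Q$ for the equation
\[
\partial_tu+\partial_{x_1}(\Delta u+u^3)=0,\quad x\in\R^2.
\]
Let $r>\frac34$. We prove that such blow-up occurs in $H^r$ if and only if $r<\frac\theta2$, where $\theta\approx1.66$ is an explicit constant depending on $Q$. Previously, existence was known in $H^{7/9}$ by Lan--Yuan~\cite{LY}, who predicted the index $\frac\theta2$, and nonexistence was known in $H^1$ by Chen--Lan--Yuan~\cite{CLY2}. We also show that every minimal mass solution in $H^r$ which blows up in finite time is global in the opposite time direction, and we compute its blow-up rate and the asymptotics of its Fourier tail.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This article concerns real-valued solutions of the 2D cubic Zakharov--Kuznetsov (ZK) equation
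\begin{equation}\label{CP}
\partial_tu+\partial_{x_1}(\Delta u+u^3)=0,\quad x=(x_1,x_2)\in\R^2.
\end{equation}
The equation is locally well-posed in $H^r(\R^2)$ for $r\ge\frac14$ (see~\cite{Kin,LP}). The flow preserves the $L^2$ norm and, for $H^1$ data, the energy
\[
E(u)=\frac12\int|\nabla u|^2-\frac14\int u^4 .
\]
Its symmetries include translations, $u\mapsto-u$, the $L^2$-invariant scaling $u\mapsto\lambda^{-1}u(\lambda^{-3}t,\lambda^{-1}x)$, and the time reversal
\begin{equation}\label{reversal}
u(t,x_1,x_2)\longmapsto u(-t,-x_1,x_2).
\end{equation}

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. Set $Q_{\lambda,x_0}=\lambda^{-1}Q(\lambda^{-1}(\cdot-x_0))$, $\Lambda=1+y\cdot\nabla$, and
\[
F(y_2)=\int_\R\Lambda Q\,\dd y_1,\qquad
\theta=2\int_\R\frac{|\widehat F(k)|^2}{1+k^2}\,\dd k\Big/\int_\R|\widehat F(k)|^2\,\dd k .
\]
Numerically, $\theta\approx1.66\in(\frac85,\frac95)$ (see~\cite[Appendix A]{CLY}).

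For $r>\frac34$, data in $H^r$ with $\|u_0\|_{L^2}<\|Q\|_{L^2}$ give global solutions, by Bhattacharya--Farah--Roudenko~\cite{BFR}. When $\|u_0\|_{L^2}=\|Q\|_{L^2}$, the answer depends on the regularity. Chen--Lan--Yuan~\cite{CLY2} excluded blow-up in $H^1$. On the other hand, Lan--Yuan~\cite[Theorem 1.1]{LY} constructed a solution $\mathcal S$ with
\begin{equation}\label{LY}
\mathcal S\in C((0,T_0];H^{\frac79}),\quad \|\mathcal S(t)\|_{L^2}=\|Q\|_{L^2},\quad \lim_{t\downarrow0}\|\mathcal S(t)\|_{H^{\frac79}}=\infty .
\end{equation}
They predicted that the optimal index is $\frac\theta2\approx0.83$, and they left open whether $\mathcal S$ exists for all $t>0$ (see~\cite[Remarks 1.3 and 1.4]{LY}). We settle both questions, including the endpoint.

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item The solution $\mathcal S$ extends to $(0,\infty)$. There are functions $\lambda(t)\to0$ and $x(t)$ such that, for every $r<\frac\theta2$,
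\[
\mathcal S\in C((0,\infty);H^r)\quad\mbox{and}\quad \mathcal S(t)-Q_{\lambda(t),x(t)}\to0\ \mbox{ in }H^r\ \mbox{ as }t\downarrow0 .
\]
\item If $u_0\in H^{\frac\theta2}(\R^2)$ and $\|u_0\|_{L^2}\le\|Q\|_{L^2}$, then the solution of~\eqref{CP} with data $u_0$ exists for all $t\in\R$.
\end{enumerate}
\end{theorem}

Both parts follow from a description of arbitrary minimal mass blow-up solutions. It assumes no symmetry, no spatial decay and no closeness to $Q$.

\begin{theorem}\label{thm:rigid}
Let $r>\frac34$, and let $u$ be an $H^r$ solution of~\eqref{CP} with $\|u\|_{L^2}=\|Q\|_{L^2}$ whose maximal interval of existence is $(0,T_+)$. Then $T_+=\infty$. Moreover, after replacing $u$ by $-u$ if necessary, there exist $\ell_0>0$ and functions $\lambda(t)$, $x(t)$ with the following properties.
\begin{enumerate}
\item \emph{Blow-up rate.} As $t\downarrow0$, $x_2(t)$ has a finite limit and
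\[
\lambda(t)\sim\ell_0\,t^{\frac1{3-\theta}},\qquad x_1(t)\sim-\frac{3-\theta}{\theta-1}\,\ell_0^{-2}\,t^{-\frac{\theta-1}{3-\theta}} .
\]
\item \emph{Blow-up profile.} For $0\le\rho<\frac\theta2$, we have $u\in C((0,\infty);H^\rho)$ and, for small $t$,
\[
\|u(t)-Q_{\lambda(t),x(t)}\|_{H^\rho}\lesssim\lambda(t)^{\frac\theta2-\rho}.
\]
\item \emph{Fourier tail.} For every $t>0$,
\begin{equation}\label{tail}
\lim_{M\to\infty}M^\theta\int_{|\xi|>M}|\widehat u(t,\xi)|^2\dd\xi=\frac{\ell_0^{3-\theta}}{\theta(3-\theta)}\int_\R\frac{|k|^\theta|\widehat F(k)|^2}{1+k^2}\,\dd k .
\end{equation}
In particular, $u(t)\in B^{\theta/2}_{2,\infty}\setminus H^{\theta/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two of the facts we quote were obtained numerically: the range of $\theta$, and the coercivity in Lemma~\ref{le:known}(ii). Both are also used in~\cite{CLY2,LY}. The construction~\eqref{LY} enters only in Theorem~\ref{thm:main}(i).
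\end{remark}

\begin{remark}
We do not prove uniqueness of the minimal mass blow-up solution. We also do not study the behavior of solutions as $t\to\infty$.
\end{remark}

\subsection{Blow-up dynamics for the ZK equation}
Slightly above the mass of $Q$, Farah--Holmer--Roudenko--Yang~\cite{FHRY} proved that $H^1$ solutions of negative energy blow up in finite or infinite time. For $H^1$ data near $Q$ which decay on the right, Chen--Lan--Yuan~\cite{CLY} and Bozgan--Ghoul--Masmoudi--Yang~\cite{BGMY} classified the dynamics and found the exponent $\frac1{3-\theta}$. The profile $P$ and the formal modulation system used below come from these works. Recently, Bozgan~\cite{Boz} obtained a continuum of other rates from slowly decaying tails. Below the energy space, Bhattacharya~\cite{Bha} proved mass concentration results for blow-up solutions.

\subsection{Comparison with NLS and gKdV equations}
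For the mass-critical NLS equation, minimal mass blow-up solutions were classified by Merle~\cite{Mer} in $H^1$ and by Dodson~\cite{Dod2} in $L^2$. They are Schwartz functions. For the mass-critical gKdV equation, Martel--Merle~\cite{MM} excluded minimal mass blow-up under a decay assumption. Martel--Merle--Rapha\"el~\cite{MMR} then constructed the minimal element in $H^1$ and proved that it is unique and global in one time direction. It is smooth by Combet--Martel~\cite{CM}. In contrast, the minimal elements of~\eqref{CP} have a finite Sobolev regularity, which is determined by $Q$.

\subsection{A roadmap of the proof}
Write $u=Q_{\lambda,x}+w$ and $\dd s=\lambda^{-3}\dd t$, and let $p$ be a suitable multiple of $\|w\|_{L^2}^2$. Formally, $\lambda_s=p\lambda$ and $p_s=\theta p^2$, so that $p$ is proportional to $\lambda^\theta$. Thus the soliton emits a mass of order $\lambda^\theta$ at frequency $\lambda^{-1}$, which explains~\eqref{tail}. The difficulty is that $u$ has neither finite energy nor any known decay.

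In Sections~\ref{S:linear} and~\ref{S:mod}, we justify the formal system for solutions which are close to a soliton only in $L^2$. We use the exponential weights of Pego--Weinstein~\cite{PW}, which were applied to $L^2$ solutions of KdV by Mizumachi--Tzvetkov~\cite{MT}. The linear decay is derived from the virial identity for the dual problem, an idea of Martel~\cite{Mar} adapted to~\eqref{CP} in~\cite{FHRY}.

In Section~\ref{S:high}, we find a substitute for the energy. If $u$ is concentrated at frequencies below $L$, then the frequencies above $L^{1+\delta}$ evolve almost linearly for a time of order one. The local theory gives such nonlinear smoothing (see~\cite{COS,LPS}) for a time of order $L^{-3}$. We extend it using a bilinear virial identity of Planchon--Vega type~\cite{PV} and an induction on the length of the interval, in the spirit of Dodson's long-time Strichartz estimates~\cite{Dod1}. As in Bourgain~\cite{Bou}, smoothing then controls the energy of the low frequencies.

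In Section~\ref{S:proof}, this first gives convergence to $Q$ along a sequence of times. Near such a time, a soliton of scale $L^{-1}$ travels a distance of about $L^{2r-1}$ or more to the right. The bulk of the mass can travel back by only about $L^{2-2r}$. For $r>\frac34$, the soliton therefore cannot recover the mass it has emitted, and we obtain convergence for all times. Finally, we compute the flux of mass into high frequencies.

\subsection{Notation and conventions}
We write $(f,g)=\int fg$, and the Fourier transform is unitary. For positive quantities, $A\approx B$ means $A\lesssim B\lesssim A$. The notation $A\sim B$ means $A/B\to1$.

Fix a smooth, radial, nonincreasing function $\chi$ with $\chi=1$ on $|\xi|\le1$ and $\chi=0$ on $|\xi|\ge2$. For $L>0$, set $f_{\le L}=\chi(D/L)f$ and $f_{>L}=f-f_{\le L}$. For dyadic $M\ge2$, set $f_M=f_{\le M}-f_{\le M/2}$. Let $U(t)=e^{-t\partial_1\Delta}$.

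We use the local theory~\cite{Kin,LP} in the following form. For $r>\frac34$, the solution exists for a time depending only on $\|u_0\|_{H^r}$. On this time interval, it is bounded in terms of $\|u_0\|_{H^r}$, and depends continuously on $u_0$, in the norm
\[
\|u\|_{L^\infty_tH^r}+\|u\|_{L^2_{x_1}L^\infty_{x_2,t}}+\|\nabla u\|_{L^\infty_{x_1}L^2_{x_2,t}}.
\]
Higher regularity persists, so the lifespan does not depend on $r$. The integrated identities below are computed for smooth solutions and extended by this continuity. One of them is Kato's identity: for a smooth bounded weight $\varphi(t,x_1)$ with localized derivatives,
\begin{equation}\label{Kato}
\begin{gathered}
\frac{\dd}{\dd t}\int u^2\varphi=-\int j(u)\partial_1\varphi+\int u^2(\partial_t\varphi+\partial_1^3\varphi),\\
j(u)=3(\partial_1u)^2+(\partial_2u)^2-\tfrac32u^4 .
\end{gathered}
\end{equation}
Last, let $\omega(x_1)>0$ satisfy $|\omega'|\le\omega$, and let $z\in[-\infty,\infty)$. Summing the Gagliardo--Nirenberg inequality over strips of width one gives
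\begin{equation}\label{GN}
\int_{x_1>z}f^4\omega\lesssim\Big(\sup_{n\ge z}\int_{n<x_1<n+1}f^2\Big)\int(|\nabla f|^2+f^2)\omega .
\end{equation}

\section{The linearized flow}\label{S:linear}

\subsection{The linearized operator}
Let $\cL=-\Delta+1-3Q^2$. We have $\cL\Lambda Q=-2Q$, $\cL Q=-2Q^3$, $(\Lambda Q,Q)=0$ and $(\Lambda Q,Q^3)\ne0$. We quote the following facts from \cite[Proposition 2.1 and Lemma 2.2]{CLY}, \cite[Section 16]{FHRY} and \cite[Lemma 2.3]{CLY2}.

\begin{lemma}\label{le:known}
There exists $\mu>0$ such that the following hold.
\begin{enumerate}
\item \emph{Coercivity of $\cL$.} The kernel of $\cL$ in $H^1$ is spanned by $\partial_1Q$ and $\partial_2Q$. If $f\perp Q^3,\nabla Q$, then $(\cL f,f)\ge\mu\|f\|_{H^1}^2$.
\item \emph{Virial coercivity.} The quadratic form
\begin{align*}
\mathcal H(f)={}&\int\big(3(\partial_1f)^2+(\partial_2f)^2+f^2-3(Q^2+2y_1Q\partial_1Q)f^2\big)\\
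&+\frac{12}{(Q,Q)}(f,Q^2\partial_1Q)(f,y_1Q)
\end{align*}
satisfies $\mathcal H(f)\ge\mu\|f\|^2_{H^1}-\mu^{-1}\big((f,Q)^2+|(f,\nabla Q)|^2\big)$.
\item \emph{Non-localized profile.} There is a smooth function $P$ with
\[
\partial_1\cL P=\Lambda Q,\qquad(P,\nabla Q)=0,\qquad(P,Q)=q:=\tfrac14\|F\|_{L^2}^2 .
\]
The function $\partial_1P$ and its derivatives are $O(e^{-|y|/3})$. Moreover, $P\to0$ as $y_1\to\infty$, and $P\to-(1-\partial_2^2)^{-1}F$ as $y_1\to-\infty$.
\item \emph{Variational property.} If $\|v\|_{L^2}\le\|Q\|_{L^2}$ and $E(v)/\|\nabla v\|_{L^2}^2\to0$, then $v\to Q$ in $H^1$ up to sign, scaling and translation.
\end{enumerate}
\end{lemma}

We will need a quantitative form of (iv).

\begin{lemma}\label{le:var}
There exists $\kappa_*>0$ with the following property. If $0<\|v\|_{L^2}\le\|Q\|_{L^2}$ and $E(v)\le\kappa_*\|\nabla v\|^2_{L^2}$, then $v=\pm Q_{\lambda,x_0}+g$, where
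\[
\lambda^{-1}\approx\|\nabla v\|_{L^2}\quad\mbox{and}\quad\|\nabla g\|_{L^2}^2+\lambda^{-2}\|g\|_{L^2}^2\lesssim E(v).
\]
\end{lemma}

\begin{proof}
By (iv) and the implicit function theorem, $\pm\lambda v(\lambda\cdot+x_0)=Q+\zeta$ with $\zeta$ small in $H^1$ and $\zeta\perp Q^3,\nabla Q$. The lemma follows from (i) and
\[
\lambda^2E(v)\ge E(Q+\zeta)+\tfrac12\big(\|Q+\zeta\|_{L^2}^2-\|Q\|^2_{L^2}\big)=\tfrac12(\cL\zeta,\zeta)+O(\|\zeta\|_{H^1}^3).\qedhere
\]
\end{proof}

Set $Y=-P+c_0\Lambda Q$, with $c_0$ chosen so that $(Y,Q^3)=0$. Then
\begin{equation}\label{Y}
\begin{gathered}
\partial_1\cL Y=-\Lambda Q-2c_0\partial_1Q,\qquad(Y,\nabla Q)=0,\qquad(Y,Q)=-q,\\
|Y|+|\nabla Y|+|\Lambda Y|\lesssim\Upsilon:=e^{-(\max(y_1,0)+|y_2|)/6}.
\end{gathered}
\end{equation}
We also introduce the exponentially decaying function
\[
G_0=-\partial_1(1-\Delta)Y=\Lambda Q+2c_0\partial_1Q-3\partial_1(Q^2Y).
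\]
For $K\in(0,\infty]$, the operator $\mathcal T=(1-\Delta)e^{\Delta/K^2}$ is symmetric and commutes with $\partial_1$. Hence, by the behavior of $P$ as $y_1\to\pm\infty$,
\begin{equation}\label{flux}
2(G_0,e^{\Delta/K^2}Y)=-\int\partial_1(Y\mathcal TY)=\int_\R e^{-k^2/K^2}\frac{|\widehat F(k)|^2}{1+k^2}\,\dd k .
\end{equation}
Taking $K=\infty$, we find
\begin{equation}\label{theta}
\theta q=(G_0,Y)=(Y,\Lambda Q)-3(QY^2,\partial_1Q).
\end{equation}

\subsection{Decay in a weighted space}
In this subsection, $a=\frac1{20}$. Let $H^k_a$ be the space with norm $\|e^{ay_1}f\|_{H^k}$, and set
\[
\cX=H^{-3}_a,\qquad\cZ=\{f\in\cX:\ f\perp Q^3,\ \partial_1Q,\ \partial_2Q,\ Q\}.
\]
The matrix of scalar products of $(\Lambda Q,\partial_1Q,\partial_2Q,Y)$ with $(Q^3,\partial_1Q,\partial_2Q,Q)$ is diagonal and invertible. Let $\Pi$ be the projection of $\cX$ onto $\cZ$ along ${\rm Span}(\Lambda Q,\partial_1Q,\partial_2Q,Y)$.

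\begin{proposition}\label{pr:decay}
The operator $\partial_1\cL$ generates a strongly continuous semigroup on $\cX$. There exists $c>0$ such that $\|\Pi e^{s\partial_1\cL}f\|_{\cX}\lesssim e^{-cs}\|\Pi f\|_{\cX}$ for all $s\ge0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Quasi-compactness. Let $T_0(s)=e^{s\partial_1(1-\Delta)}$. After conjugation by $e^{ay_1}$, this is a Fourier multiplier of modulus $\exp(-sa(1-a^2+3\xi_1^2+\xi_2^2))$. Thus
\[
\|T_0(s)\|_{H_a^k\to H_a^{k+j}}\lesssim s^{-j/2}e^{-as/2},\qquad j\ge0 .
\]
The operator $Vf=-3\partial_1(Q^2f)$ is compact from $H^k_a$ to $H^{k-3/2}_a$. Therefore the formula
\begin{equation}\label{Duh}
e^{s\partial_1\cL}=T_0(s)+\int_0^sT_0(s-\tau)Ve^{\tau\partial_1\cL}\dd\tau
\end{equation}
defines the semigroup on each $H^k_a$, and the integral term is compact (see~\cite[Theorem C.7]{EN}).

The kernel of $\Pi$ is invariant by~\eqref{Y}, so $T(s)=\Pi e^{s\partial_1\cL}$ is a semigroup on $\cZ$. Its distance to the compact operators tends to zero as $s\to\infty$. By \cite[Theorem V.3.7]{EN}, there is an invariant splitting $\cZ=\cZ_+\oplus\cZ_-$ such that $T(s)$ decays exponentially on $\cZ_-$, while $\cZ_+$ is finite-dimensional and the eigenvalues of the generator on $\cZ_+$ have nonnegative real part. It remains to prove that $\cZ_+=\{0\}$.

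\smallskip
\textbf{Step 2.} Virial estimate. Let $f\in\cZ\cap C_c^\infty$ and $g(s)=T(s)f$. Since $V$ maps $H^k_a$ to $H^{k-1}$, formula~\eqref{Duh} shows that $e^{s\partial_1\cL}f\in H^k$ for all $k$. This function stays orthogonal to $Q$, so $\Pi$ adds no multiple of $Y$ to it. Hence $g(s)\in H^k$ for all $k$, and
\[
g_s=\partial_1\cL g+a_0(s)\Lambda Q+a'(s)\cdot\nabla Q
\]
for some coefficients $a_0$ and $a'$. As $g\perp Q$, the quantity $(\cL g,g)$ is constant. So $g$ is bounded in $H^1$, and $\eta=\cL g$ is bounded in $H^{-1}$. Moreover,
\[
\eta_s=\cL\partial_1\eta-2a_0Q,\qquad\eta\perp Q,\nabla Q,\qquad a_0=\frac{3(\eta,Q^2\partial_1Q)}{(Q,Q)},
\]
where the last formula follows by differentiating $(\eta,Q)=0$. Let $z=\eta/\cosh(y_1/B)$. We integrate by parts and use the decay of $Q$ and Lemma~\ref{le:known}(ii). For a fixed large $B$, this gives
\[
\frac{\dd}{\dd s}\int B\tanh\Big(\frac{y_1}B\Big)\eta^2=-\mathcal H(z)+O(B^{-1})\|z\|_{H^1}^2\le-\frac\mu2\|z\|^2_{H^1}.
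\]
The equation of $\eta$ also gives $\frac{\dd}{\dd s}\|\eta\|_{H^1}^2\lesssim\|z\|_{H^1}^2$. Consequently, $I(S)=\int_0^S\|z\|_{H^1}^2\dd s$ satisfies
\[
I(S)\lesssim\sup_{[0,S]}\|\eta\|_{L^2}^2\le\sup_{[0,S]}\|\eta\|_{H^{-1}}\|\eta\|_{H^1}\le C_f(1+I(S))^{\frac12}.
\]
Thus $I(\infty)<\infty$.

\smallskip
\textbf{Step 3.} Conclusion. The seminorm $|g|=\|e^{-\langle y\rangle}\cL g\|_{H^{-5}}$ is continuous on $\cZ$. It is a norm: if $\cL g=0$, then $g=(1-\Delta)^{-1}(3Q^2g)\in H^1$ by elliptic regularity, and so $g=0$ by Lemma~\ref{le:known}(i). Let $f=f_++f_-\in\cZ\cap C_c^\infty$. By Step 2, $\int_0^\infty|T(s)f_+|^2\dd s<\infty$, which forces $f_+=0$. Since $\cZ$ has finite codimension, $\cZ\cap C_c^\infty$ is dense in $\cZ$. Hence $\cZ_+=\{0\}$.
\end{proof}

\section{Modulation estimates}\label{S:mod}

\subsection{Geometric decomposition}
In this section, $u$ is an $H^r$ solution with $r>\frac34$ and $\|u\|_{L^2}=\|Q\|_{L^2}$. Set
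\[
d(t)=\inf_{\pm,\lambda,x_0}\|u(t)\pm Q_{\lambda,x_0}\|_{L^2}.
\]
Suppose that $d\le\kappa_0$ on an interval, where $\kappa_0$ is a small universal constant. After a possible change of the sign of $u$, the implicit function theorem gives unique $C^1$ functions $\lambda(t)$ and $x(t)$ such that
\begin{equation}\label{decomp}
u=Q_{\lambda,x}+w,\quad w=\frac1\lambda\zeta\Big(\frac{\cdot-x}\lambda\Big),\quad\zeta\perp Q^3,\nabla Q,\quad\|\zeta\|_{L^2}\approx d .
\end{equation}
We use the time variable $s$ given by $\dd s=\lambda^{-3}\dd t$, and we define
\[
p=\frac{\|\zeta\|_{L^2}^2}{2q},\qquad\e=\zeta-pY .
\]
The condition on the mass reads $(\zeta,Q)=-qp$. Therefore $\e\perp Q^3,\nabla Q,Q$. Note that $\e$ need not belong to $L^2$. Set
\[
\alpha=\frac{\lambda_s}\lambda,\quad\beta=\frac{x_s}\lambda-(1,0),\quad\tilde\alpha=\alpha-p,\quad\tilde\beta=\beta-(2c_0p,0).
\]
From~\eqref{CP} and~\eqref{Y}, we obtain
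\begin{equation}\label{eqe}
\begin{gathered}
\zeta_s=\e_s+p_sY=\partial_1\cL\e+\tilde\alpha\Lambda Q+\tilde\beta\cdot\nabla Q+\mathcal R,\\
\mathcal R=\alpha\Lambda\zeta+\beta\cdot\nabla\zeta-\partial_1(3Q\zeta^2+\zeta^3).
\end{gathered}
\end{equation}

For parameters $R\ge1$ and $\ell\ge10$, we introduce the weights
\[
\omega(y_1)=\frac1{e^{-y_1/10}+e^{(y_1-2R)/10}}+\frac{\ell^{-1}}{e^{-y_1/10}+e^{y_1/\ell}},\qquad\psi(y_1)=\int_{-\infty}^{y_1}\omega .
\]
No constant in this section depends on $\ell$. Until $R$ is fixed, only the constants $C_R$ depend on $R$. One checks directly that
\begin{equation}\label{weights}
\begin{gathered}
|\omega'|+|\omega''|\le\tfrac15\omega,\qquad\tfrac12e^{-|y_1|/10}\le\omega\le2e^{y_1/10},\qquad\psi\le C_R,\\
\langle y_1\rangle^2\omega\le C_R\,\ell\min(1,e^{y_1/20}),\\
\omega\ge\tfrac12e^{y_1/10}\ \mbox{ for }y_1\le R,\qquad\ell\omega\gtrsim\min(1,e^{y_1/10})\ \mbox{ for }y_1\le\ell .
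\end{gathered}
\end{equation}
Define $\|f\|_{\loc}^2=\int f^2e^{-|y|/4}$ and
\[
\cD=\int(|\nabla\e|^2+\e^2)\omega,\qquad\cN=p^2+\cD^{\frac12},\qquad\cM=\int\e^2\min(1,e^{y_1/10}).
\]
By~\eqref{Y} and~\eqref{GN},
\begin{equation}\label{basic}
\cM\le\int\e^2\min(1,e^{y_1/20})\lesssim p,\qquad\|\e\|_{\loc}^2\lesssim\min(p,\cD),\qquad\int\e^4\omega\lesssim p\cD .
\end{equation}

\begin{lemma}\label{le:mod}
For almost every $s$, we have
\[
|\tilde\alpha|+|\tilde\beta|\lesssim\cN\quad\mbox{and}\quad|p_s-\theta p^2|\lesssim p\cN+\|\e\|_{\loc}\cD^{\frac12}.
\]
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality for $e^{-\langle y\rangle/6}\e$ gives $\int|\e|^3e^{-|y|/2}\lesssim\|\e\|_{\loc}^2\cD^{1/2}$. Pairing~\eqref{eqe} with $Q^3$ and $\nabla Q$, we therefore find
\[
|\tilde\alpha|+|\tilde\beta|\lesssim\cN+(p+|\tilde\alpha|+|\tilde\beta|)(p+\|\e\|_{\loc}).
\]
This is the first estimate, since $p$ is small. Pairing~\eqref{eqe} with $Q$, we find
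\[
qp_s=\alpha(\zeta,\Lambda Q)-(3Q\zeta^2+\zeta^3,\partial_1Q).
\]
The second estimate follows by inserting $\zeta=pY+\e$ and $\alpha=p+\tilde\alpha$ and using~\eqref{theta}.
\end{proof}

\subsection{Local energy decay}

\begin{proposition}\label{pr:led}
There exist $R\ge1$ and $\kappa_1>0$ such that, if $\ell p\le\kappa_1$ on $[s_1,s_2]$, then
\[
\int_{s_1}^{s_2}\cD\,\dd s\lesssim\cM(s_1)+\int_{s_1}^{s_2}p^4\,\dd s .
\]
\end{proposition}

\begin{proof}
Set $\cN_1=p^2+\kappa_1^{1/2}\cD^{1/2}$. By Lemma~\ref{le:mod}, $|p_s|+p(|\alpha|+|\beta|)\lesssim\cN_1$.

\smallskip
\textbf{Step 1.} Weighted mass estimate. We claim that, for $\kappa_1$ small depending on $R$,
\begin{equation}\label{wmass}
\frac{\dd}{\dd s}\int\e^2\psi+\frac12\cD\le C\|\e\|_{\loc}^2+C_Rp^4 .
\end{equation}
By~\eqref{eqe}, the derivative equals $\cJ_1+\cJ_2+\cJ_3+\cJ_4$, where
\begin{align*}
\cJ_1&=2(\psi\e,\partial_1\cL\e+\tilde\alpha\Lambda Q+\tilde\beta\cdot\nabla Q),&\cJ_2&=-\int(\alpha y_1+\beta_1)\e^2\omega,\\
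\cJ_3&=2(\psi\e,\alpha p\Lambda Y+p\beta\cdot\nabla Y-p_sY),&\cJ_4&=2(\partial_1(\psi\e),3Q\zeta^2+\zeta^3).
\end{align*}

\emph{Estimate on $\cJ_1$.} Integration by parts gives
\[
2(\psi\e,\partial_1\cL\e)=-\int\big(3(\partial_1\e)^2+(\partial_2\e)^2+\e^2\big)\omega+\int\big(\omega''+3\omega Q^2-3\psi\partial_1(Q^2)\big)\e^2 .
\]
Since $\psi\le20e^{y_1/10}$, we get $\cJ_1\le-\frac45\cD+C\|\e\|_{\loc}(\|\e\|_{\loc}+\cN)$.

\emph{Estimate on $\cJ_2$.} Write $\alpha y_1+\beta_1=(\tilde\alpha y_1+\tilde\beta_1)+p(y_1+2c_0)$. By the Cauchy--Schwarz inequality, \eqref{weights} and~\eqref{basic}, the first part contributes at most $C_R\cN(\ell p)^{1/2}\cD^{1/2}$. For the second part, we use $-py_1\le p^{1/2}$ where $y_1\ge-p^{-1/2}$, and $|y_1|\omega\lesssim p^2e^{y_1/20}$ elsewhere. Thus $\cJ_2\le C_R\cN_1\cD^{1/2}+Cp^4$.

\emph{Estimate on $\cJ_3$ and $\cJ_4$.} We have
\begin{gather*}
\psi\Upsilon\le C_R\,\omega e^{-|y_2|/6},\qquad|3Q\zeta^2+\zeta^3-\e^3|\lesssim\Upsilon(p^2+\e^2),\\
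2(\partial_1(\psi\e),\e^3)=\frac32\int\e^4\omega .
\end{gather*}
With~\eqref{Y} and~\eqref{basic}, these give $|\cJ_3|+|\cJ_4|\le C_R\cN_1\cD^{1/2}$. Estimate~\eqref{wmass} follows.

\smallskip
\textbf{Step 2.} Estimate near the soliton. Let $\chi_R(y)=\chi(2y/R)$ and $f=\chi_R\e$. Then
\[
f_s=\partial_1\cL f+\tilde\alpha\Lambda Q+\tilde\beta\cdot\nabla Q+\mathcal G,
\]
where
\[
\mathcal G=[\chi_R,\partial_1\cL]\e+(\chi_R-1)(\tilde\alpha\Lambda Q+\tilde\beta\cdot\nabla Q)+\chi_R(\mathcal R-p_sY).
\]
The commutator has order two. Its coefficients are supported in $B_R=\{|y|\le R\}$, and they are $O(R^{-1})$ together with their derivatives. Since $\omega\approx e^{y_1/10}$ on $B_R$, the first two terms of $\mathcal G$ are $O(R^{-1}\cN)$ in $\cX$. For the last term, we use $L^1\subset H^{-2}$ and
\begin{gather*}
\|\zeta\|_{L^2(B_R)}\le C_R\min(p^{\frac12},p+\cD^{\frac12}),\\
\|\zeta\|^3_{L^3(B_R)}\lesssim\|\zeta\|_{L^2}^2\|\zeta\|_{H^1(B_R)}\le C_R\,p(p+\cD^{\frac12}).
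\end{gather*}
We obtain $\|\mathcal G\|_{\cX}\le CR^{-1}\cN+C_R\cN_1$. The orthogonality conditions on $\e$ give $\|f-\Pi f\|_{\cX}\lesssim R^{-1}\cD^{1/2}$. Recall that $\Pi\Lambda Q=\Pi\nabla Q=0$. Hence Duhamel's formula, Proposition~\ref{pr:decay} and Young's inequality yield
\begin{equation}\label{local}
\int_{s_1}^{s_2}\|f\|_{\cX}^2\le(CR^{-2}+C_R\kappa_1)\int_{s_1}^{s_2}\cD+C_R\cM(s_1)+C_R\int_{s_1}^{s_2}p^4 .
\end{equation}

\smallskip
\textbf{Step 3.} Conclusion. We have $\|e^{y_1/20}f\|^2_{H^1}\lesssim\cD$. By interpolation, for every $\delta>0$,
\[
\|\e\|_{\loc}^2\le\|e^{y_1/20}f\|_{L^2}^2+CR^{-2}\cD\le(\delta+CR^{-2})\cD+C_\delta\|f\|_{\cX}^2 .
\]
We integrate~\eqref{wmass} and insert this bound and~\eqref{local}. Choosing $\delta$ small, then $R$ large, and then $\kappa_1$ small completes the proof.
\end{proof}

From now on, $R$ is fixed.

\begin{lemma}\label{le:ode}
There exists $\kappa_2>0$ such that, if $p\le\kappa_2$ on $[s_1,s_2]$, then
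\begin{gather}
\Big|p(s_2)-p(s_1)-\theta\int_{s_1}^{s_2}p^2\Big|\le\frac\theta2\int_{s_1}^{s_2}p^2+C\cM(s_1),\label{forward}\\
p(s_1)\lesssim p(s_2)+\int_{s_1}^{s_2}p^2.\label{backward}
\end{gather}
\end{lemma}

\begin{proof}
Take $\ell=10$. Lemma~\ref{le:mod} gives $|p_s-\theta p^2|\le\frac\theta4p^2+C\cD$, so~\eqref{forward} follows from Proposition~\ref{pr:led}. Since $\cM\lesssim p$, we deduce that $p(s_2)\lesssim p(s_1)+\int_{s_1}^{s_2}p^2$. The symmetry~\eqref{reversal} preserves $p$ and turns this bound into~\eqref{backward}.
\end{proof}

\section{High frequency estimates}\label{S:high}

\subsection{Linear estimates}
Let $J$ be a time interval with $|J|\le1$, and let $\rho>\frac34$. We use the smoothing and maximal estimates of \cite[Theorems 2.2 and 2.4]{Fam} and the Strichartz estimate of \cite[Lemma 2.1]{Kin}:
\begin{gather}
\|\nabla U(t)f\|_{L^\infty_{x_1}L^2_{x_2,J}}\lesssim\|f\|_{L^2},\qquad\|U(t)f\|_{L^2_{x_1}L^\infty_{x_2,J}}\lesssim\|f\|_{H^\rho},\label{lin}\\
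\|U(t)f\|_{L^6_t(\R;L^4_x)}\lesssim\|f\|_{L^2}.\label{Str}
\end{gather}
Let $\|z\|_{X^b}=\|U(-t)z\|_{H^b_tL^2_x}$, and let $X^b(J)$ be the restriction space. Let $\frac12<b<1$. We recall the following facts (see~\cite[Section 2.6]{Tao}). Bounds for free waves in weighted or mixed Lebesgue norms extend to $X^b$. Moreover, if $z_t+\partial_1\Delta z=f$ on $J$ and $t_1\in J$, then
\begin{equation}\label{Xb}
\|z\|_{X^b(J)}\lesssim\|z(t_1)\|_{L^2}+\sup_{\|v\|_{X^{1-b}}\le1}\Big|\int_J(f,v)\,\dd t\Big| .
\end{equation}

\subsection{Long-time nonlinear smoothing}

\begin{proposition}\label{pr:high}
Let $\frac34<\sigma\le r<1$ and $\delta>0$, and let $L$ be large depending on $(\sigma,r,\delta)$. Let $u$ be an $H^r$ solution on a compact interval $J$ with $|J|\le1$. Assume that
\begin{equation}\label{hyp}
\|u\|_{L^2}\le\|Q\|_{L^2}\quad\mbox{and}\quad\sup_{t\in J}\|u_{>L}(t)\|_{H^\sigma}\le1 .
\end{equation}
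Let $t_0\in J$ and $A=1+\|u(t_0)\|_{H^r}$. Then, for all dyadic $N\ge L^{1+\delta}$ and $M\ge N/4$, and all $t,t'\in J$,
\begin{align}
\|u_M\|_{L^\infty_JL^2_x}+\|\nabla u_M\|_{L^\infty_{x_1}L^2_{x_2,J}}&\lesssim AM^{-r},\label{h1}\\
\|u_M(t)-U(t-t')u_M(t')\|_{L^2}&\lesssim A(N/M)^{\frac34}M^{-r},\label{h2}\\
E(u_{\le N}(t))&\lesssim A^2N^{2-2r}.\label{h3}
\end{align}
The implied constants depend only on $(\sigma,r,\delta)$.
\end{proposition}

\begin{proof}
By approximation, we may assume that $u$ is smooth, with the bound $1$ in~\eqref{hyp} replaced by $2$. Fix $\delta_1\in(0,1)$ with $(1+\delta_1)^5<1+\delta$, and define $b$ by $(2b-1)/b=\delta_1/16$.

Let $K\ge L$, and let $I\subset J$ be an interval. We say that $\mathcal B(K,I)$ holds if
\[
\|u\,U(t)f\|_{L^2(I\times\R^2)}\le K^{\frac12}M^{-1}\|f\|_{L^2}
\]
whenever $M\ge K$ is dyadic and $\widehat f$ is supported in $\{M/2\le|\xi|\le2M\}$.

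For a function $g$, we denote by $\tilde g$ any spatial convolution of $g$ with a measure of total variation $O(1)$. For example, $u_{\le K}$, $u_{>K}$, $K^{-1}\partial_1u_{\le K}$ and their translates are of the form $\tilde u$. By translation invariance, the bound in $\mathcal B(K,I)$ extends to $\tilde u$, up to a constant.

\smallskip
\textbf{Step 1.} Consequence of the bilinear estimate. Assume $\mathcal B(K,I)$. Let $t_1\in I$, $\rho\in\{\sigma,r\}$ and $A_1=1+\|u_{>L}(t_1)\|_{H^\rho}$. Set
\[
a_M=\|u_M\|_{X^b(I)},\qquad d_M=\|u_M-U(t-t_1)u_M(t_1)\|_{X^b(I)} .
\]
We claim that, for $M\ge K^{1+\delta_1}$,
\begin{equation}\label{step1}
a_M\lesssim A_1M^{-\rho},\qquad d_M\lesssim A_1KM^{-1+\delta_1/8}M^{-\rho}.
\end{equation}

For $M\ge K$, we have $\|\tilde uv_M\|_{L^2(I\times\R^2)}\lesssim K^{1/2}M^{-1}\|v\|_{X^b}$. Bernstein's inequality bounds the same quantity by $M\|v\|_{X^0}$. By interpolation,
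\[
\|\tilde uv_M\|_{L^2(I\times\R^2)}\lesssim K^{\frac12}M^{-1+\delta_1/8}\|v\|_{X^{1-b}} .
\]
Each difference $(u_{\le M'})^3-(u_{\le M'/2})^3$ is a sum of three terms of the form $u_{M'}\tilde u\tilde u$. It contributes to $(u^3)_M$ only if $M'\ge M/8$. Thus~\eqref{Xb} and the Cauchy--Schwarz inequality give, for $M\ge8K$,
\begin{equation}\label{rec}
d_M\lesssim KM^{\delta_1/8}\sum_{M'\ge M/8}\frac{a_{M'}}{M'},\qquad a_M\lesssim A_1M^{-\rho}+d_M .
\end{equation}
Since $\|u^3\|_{H^{1/4}}\lesssim\|u\|^3_{H^{3/4}}\lesssim L^3$, estimate~\eqref{Xb} also gives the rough bound $a_M\lesssim L^3M^{3/4}$. Note that $KM^{-1+\delta_1/8}\le M^{-\delta_1/5}$ for $M\ge K^{1+\delta_1/2}$. By induction on $n$, \eqref{rec} therefore implies
\[
a_M\lesssim_nA_1M^{-\rho}+L^3M^{\frac34-\frac{n\delta_1}5}\quad\mbox{for }M\ge8^nK^{1+\delta_1/2}.
\]
We fix $n\ge25/\delta_1$ and use~\eqref{rec} once more. This proves~\eqref{step1}, because $8^{n+1}\le K^{\delta_1/2}$ for large $L$.

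\smallskip
\textbf{Step 2.} Extension of the bilinear estimate. Suppose that $I$ is a union of at most $L$ intervals $I_i$ and that each $\mathcal B(K,I_i)$ holds. We claim that $\mathcal B(CK^{1+\delta_1},I)$ holds.

Let $K_1\in[K^{1+\delta_1},2K^{1+\delta_1})$ be dyadic, and set
\[
g=u_{\le K_1},\qquad h=u_{>K_1},\qquad v=u_{\le8K_1}.
\]
We apply~\eqref{step1} with $\rho=\sigma$ on each $I_i$, use~\eqref{lin} and $\mathcal B(K,I_i)$, and sum over $i$. This gives
\begin{equation}\label{hsmall}
\|h\|^2_{L^2_{x_1}L^\infty_{x_2,I}}\lesssim L\le K_1,\qquad K_1\|\tilde u\tilde h\|^2_{L^2(I\times\R^2)}\lesssim LKK_1^{-1-2\sigma}\le1 .
\end{equation}
Let $z=U(t)f$, where $f$ is real and has frequency $M$ as above. By \eqref{lin} and~\eqref{hsmall}, $\|hz\|_{L^2(I\times\R^2)}\lesssim K_1^{1/2}M^{-1}\|f\|_{L^2}$. It remains to estimate $gz$.

Let $k$ be the convolution of the Fej\'er kernel with $\langle\cdot\rangle^{-2}$ on $\R$. Then $k\approx\langle\cdot\rangle^{-2}$, $|k''|\lesssim k$, and $\widehat k$ is supported in $[-1,1]$. For $X\in\R$, define
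\[
\varphi(x)=\int_{-\infty}^{K_1(X-x_1)}k,\qquad W(t,X)=\int\varphi v^2\,\dd x,\qquad\varrho=\partial_XW=\int|\partial_1\varphi|v^2\,\dd x .
\]
Since $k(x+y)\lesssim\langle y\rangle^2k(x)$, convolution with a Schwartz kernel at a scale $\lesssim K_1^{-1}$ is bounded on the $L^2$ spaces with weights $|\partial_1\varphi|$ and $\varrho(t,x_1)$. Using also $g=v_{\le K_1}$ and $\|g\|_{L^\infty}\lesssim K_1$, we find
\begin{equation}\label{rho}
\begin{gathered}
\int|\partial_1\varphi|(|\nabla v|^2+g^4)+\int|\partial_1^3\varphi|v^2\lesssim K_1^2\varrho,\qquad g^2(t,x)\lesssim K_1\varrho(t,x_1),\\
M^2\int\varrho(t,x_1)z^2\lesssim\int\varrho(t,x_1)|\nabla z|^2\quad\mbox{for }M\ge K_1 .
\end{gathered}
\end{equation}

By~\eqref{rho}, the linear part of~\eqref{CP} contributes $O(K_1^2\varrho)$ to $\partial_tW$. As $\varphi$ has frequencies at most $K_1$, the nonlinear part contributes twice
\[
\int u^3\partial_1(\varphi g)+\int u^3\partial_1(\varphi h_{\le8K_1})_{\le8K_1}.
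\]
We expand $u=g+h$. Since $\varphi\partial_1(g^3)$ has frequencies at most $7K_1$, the terms of degree at most one in $h$ add up to
\[
\int(g^3+3g^2h)\partial_1(\varphi g)-\int\varphi h\,\partial_1(g^3)=\int\partial_1\varphi\Big(\frac34g^4+3g^3h\Big).
\]
This is $O(K_1^2\varrho+K_1\int g^2h^2)$. Each remaining term is bounded, uniformly in $X$, by $K_1$ times an average over translations of integrals $\int|\tilde u\tilde h|\,|\tilde u\tilde h|$. Hence, by~\eqref{hsmall},
\[
|\partial_tW(t,X)|\lesssim K_1^2\varrho(t,X)+e(t),\qquad\int_Ie(t)\,\dd t\lesssim1 .
\]
We now apply the linear version of~\eqref{Kato} to $z$, with the bounded weight $W(t,x_1)$. It gives
\[
\int_I\int\varrho|\nabla z|^2\lesssim\|f\|_{L^2}^2+K_1^2\int_I\int\varrho z^2 .
\]
For $M\ge CK_1$, the last term is absorbed thanks to~\eqref{rho}. We conclude that $\|gz\|^2_{L^2(I\times\R^2)}\lesssim K_1M^{-2}\|f\|^2_{L^2}$, which proves the claim.

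\smallskip
\textbf{Step 3.} Proof of~\eqref{h1} and~\eqref{h2}. By~\eqref{hyp}, the solution $L^{-1}u(L^{-3}t,L^{-1}x)$ is bounded in $H^\sigma$. The local theory thus gives $\|u\|^2_{L^2_{x_1}L^\infty_{x_2,I}}\lesssim L$ whenever $|I|\le cL^{-3}$. By~\eqref{lin}, $\mathcal B(CL,I)$ holds for these intervals. Four applications of Step 2 give $\mathcal B(K,J)$ with $K\lesssim L^{(1+\delta_1)^4}$. Then $K^{1+\delta_1}\le N/4$, and $KM^{-1+\delta_1/8}\lesssim(N/M)^{3/4}$ for $M\ge N/4$. So~\eqref{h1} and~\eqref{h2} follow from~\eqref{step1} with $\rho=r$ and $t_1=t_0$.

\smallskip
\textbf{Step 4.} Proof of~\eqref{h3}. Now let $v=u_{\le N}$ and $h=u_{>N}$. We have $\int(u_{\le N/8})^3h=0$, $\|v\|_{L^\infty}+\|u_{\le N/8}\|_{L^\infty}\lesssim N$ and $\|h\|_{L^4}\lesssim1$. Therefore, by~\eqref{h1},
\[
\Big|\int(u^4-v^4)\Big|\lesssim N^2\big(\|v-u_{\le N/8}\|_{L^2}+\|h\|_{L^2}\big)\|h\|_{L^2}+1\lesssim A^2N^{2-2r}.
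\]
The quadratic form $\|\nabla u\|_{L^2}^2-\|\nabla v\|_{L^2}^2$ involves only frequencies $|\xi|\ge N$ and is invariant under $U$. By~\eqref{h1} and~\eqref{h2}, its oscillation on $J$ is at most
\[
CA^2\sum_{M\ge N}M^{2-2r}(N/M)^{\frac34}\lesssim A^2N^{2-2r}.
\]
Since $E(u)$ is conserved and $E(v(t_0))\lesssim A^2N^{2-2r}$, we obtain~\eqref{h3}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{S:proof}

Let $u$ be as in Theorem~\ref{thm:rigid}. Constants may now depend on $u$. After lowering $r$, we may assume that $r\le\frac45$. Fix $\sigma\in(\frac34,r)$ and $0<T_0<\min(1,T_+)$. For large $L$, define
\[
t_L=\sup\{t\in(0,T_0]:\ \|u_{>L}(t)\|_{H^\sigma}\ge1\}.
\]
Since $\|u(t)\|_{H^\sigma}\to\infty$ as $t\downarrow0$, we have $0<t_L<T_0$, and $t_L$ decreases to $0$ as $L\to\infty$. Proposition~\ref{pr:high} applies on $[t_L,T_0]$ with $t_0=T_0$.

\subsection{Convergence along a sequence of times}

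\begin{lemma}\label{le:seq}
Let $\delta>0$. For large $L$, we have
\[
d(t_L)\le L^{-r+\delta}\quad\mbox{and}\quad\lambda(t_L)\le L^{-1+\delta}.
\]
Moreover, if $t\in[t_L,T_0]$ and $d(t)\le\kappa_0$, then $\lambda(t)\ge L^{-1}$.
\end{lemma}

\begin{proof}
Take $\delta'<\delta/3$ so small that $(1+\delta')(1-r)<1-\sigma$. Let $N$ be the smallest dyadic number with $N\ge L^{1+\delta'}$, and let $v=u_{\le N}(t_L)$. By~\eqref{h1}, $\|u_{>N}(t_L)\|_{H^\sigma}\to0$ as $L\to\infty$. So $\|v_{>L}\|_{H^\sigma}\ge\frac12$, and $\|\nabla v\|_{L^2}\gtrsim L^{1-\sigma}\gg N^{1-r}$. By~\eqref{h3} and Lemma~\ref{le:var},
\[
v=\pm Q_{\bar\lambda,\bar x}+g,\qquad\|\nabla g\|_{L^2}+\bar\lambda^{-1}\|g\|_{L^2}\lesssim N^{1-r}.
\]
In particular, $\|g_{>L}\|_{H^\sigma}\to0$. Hence, for every $n\ge1$,
\[
\tfrac14\le\|(Q_{\bar\lambda,\bar x})_{>L}\|_{H^\sigma}\lesssim_nL^\sigma(L\bar\lambda)^{-n},
\]
which gives $\bar\lambda\le L^{-1+\delta'}$. It follows that $d(t_L)\lesssim\bar\lambda N^{1-r}+N^{-r}\lesssim L^{-r+2\delta'}$, and that $\lambda(t_L)\approx\bar\lambda$.

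For the last assertion, note that $\lambda(t)<L^{-1}$ would give $\|Q_{>1}\|_{L^2}\le C\kappa_0+L^{-\sigma}$. This is false, since $\kappa_0$ is small.
\end{proof}

\subsection{Convergence for all times}
Let $\Theta(x_1)=(1+e^{-x_1/2})^{-1}$. Then $|\Theta''|\le\frac12\Theta'$, $|\Theta'''|\le\frac14\Theta'$ and $\Theta'\le\Theta\le e^{x_1/2}$. We start with a monotonicity formula of Martel--Merle type~\cite{MM}.

\begin{lemma}\label{le:mono}
There exists $\kappa_3>0$ with the following property. Let $[t_1,t_2]\subset(0,T_0]$, and let $z$ be a continuous function such that $\int_{x_1>z(t)}u^2(t)\le\kappa_3$ on $[t_1,t_2]$. Then, for all $X\in\R$,
\[
\Big[\int u^2(t)\,\Theta(x_1-X-t)\Big]_{t=t_1}^{t=t_2}\le C\int_{t_1}^{t_2}e^{(z(t)-X)/2}\|u(t)\|_{L^4}^4\,\dd t .
\]
\end{lemma}

\begin{proof}
By~\eqref{Kato}, the time derivative is at most $-\frac34\int(|\nabla u|^2+u^2)\Theta'+\frac32\int u^4\Theta'$. On $\{x_1>z(t)\}$, the quartic term is absorbed by~\eqref{GN}. On the complement, we have $\Theta'\le e^{(z(t)-X)/2}$.
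\end{proof}

\begin{proposition}\label{pr:all}
We have $d(t)\to0$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
Set
\[
\gamma=\frac{4r-3}{10},\qquad\nu=L^{-\frac32-\gamma},\qquad\bar\nu=L^{\frac\gamma4}\nu,\qquad\ell=L^{\frac32}.
\]
Since $2r=\frac32+5\gamma$, Lemma~\ref{le:seq} gives $p(t_L)\le\nu$ and $p(t_{2L})\le\nu$ for large $L$. It suffices to prove that~\eqref{decomp} holds with $p\le\bar\nu$ on all of $[t_{2L},t_L]$.

\smallskip
\textbf{Step 1.} Speed of the mass towards the left. Let $t^*\in[t_{2L},t_L]$ be a time at which~\eqref{decomp} holds with $p\le\bar\nu$. Set $X=x_1(t^*)$ and $\rho=\lambda(t^*)\ell/4$. By Lemma~\ref{le:seq}, $\rho\ge L^{1/2}/8$. We claim that, uniformly in $t^*$,
\begin{equation}\label{noleft}
\sup_{t\in[t_{2L},t^*]}\int_{x_1>X+\rho}u^2(t)\to0\quad\mbox{as }L\to\infty .
\end{equation}

We apply Proposition~\ref{pr:high} on $[t_{2L},T_0]$. As $2-2r=\frac12-5\gamma$, we can choose $N$ with $N^{2-2r}\le L^{1/2-2\gamma}$. By~\eqref{h3} and Lemma~\ref{le:var}, at each time we can write
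\[
u=Z+g+u_{>N},\qquad\|g\|_{L^2}\lesssim1,\qquad\|\nabla g\|_{L^2}^2\lesssim L^{\frac12-2\gamma}.
\]
Here $Z=0$ if the hypothesis of Lemma~\ref{le:var} fails for $u_{\le N}$. Otherwise, $Z=\pm Q_{\bar\lambda,\bar x}$, and we may assume that $\bar\lambda\le1$, since a wider soliton can be included in $g$. Pointwise,
\[
j(u)\le j_1(Z)+C\big(|\nabla g|^2+g^4+|\nabla u_{>N}|^2+u_{>N}^4\big),
\]
where $j_1(Z)=\frac{11}{10}\big(3(\partial_1Z)^2+(\partial_2Z)^2\big)-\frac54Z^4$. From $\int|\nabla Q|^2=\frac12\int Q^4=\int Q^2$, we get $\int j_1(Q)=-\frac3{10}\int Q^2<0$.

Let $\varphi=\Theta(L^{\gamma-1/2}(x_1-X-\rho))$. Since $|\varphi''|\le L^{\gamma-1/2}\varphi'$ and $\bar\lambda\le1$, dominated convergence gives $\int j_1(Z)\varphi'\le0$ for large $L$, uniformly in $Z$. So~\eqref{Kato} implies
\[
\frac{\dd}{\dd t}\int u^2\varphi\ge-CL^{-\gamma}-C\int|\nabla u_{>N}|^2\varphi' .
\]
By~\eqref{h1} and $\int\varphi'\dd x_1=1$, the time integral of the last term is $O(N^{-2r})$. Moreover, $\int u^2(t^*)\varphi\to0$, because $\rho\gg\lambda(t^*)+L^{1/2-\gamma}$ and $p(t^*)\le\bar\nu$. Integrating over $[t,t^*]$, we obtain~\eqref{noleft}.

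\smallskip
\textbf{Step 2.} Mass ahead of the soliton. By~\eqref{noleft}, we have $x_1(t_{2L})\le X+\rho$. Since $\lambda(t_{2L})\le1$, it follows that
\[
\int u^2(t_{2L})\,\Theta(x_1-X-3\rho)\lesssim\nu+e^{-\rho}.
\]
We apply Lemma~\ref{le:mono} on $[t_{2L},t^*]$, with $z=X+\rho$ and with $X+3\rho$ in place of $X$. Using $\|u\|_{L^4}^4\lesssim L^2$, we obtain $\int_{x_1>X+4\rho}u^2(t^*)\lesssim\nu+L^2e^{-\rho}\lesssim\nu$. In rescaled variables, this gives $\int_{y_1>\ell}\e^2(t^*)\lesssim\nu$. By~\eqref{weights},
\begin{equation}\label{ahead}
\cM(t^*)\lesssim\ell\cD(t^*)+\nu .
\end{equation}

\smallskip
\textbf{Step 3.} Conclusion. Suppose that the desired bound fails. Then there is $t'\in(t_{2L},t_L)$ such that $p(t')=\bar\nu$ and $p\le\bar\nu$ on $[t',t_L]$. Let $[s',s_L]$ be the corresponding interval in the variable $s$. By~\eqref{backward},
\[
\bar\nu\lesssim p(s)+\bar\nu^2(s-s')\quad\mbox{for }s\in[s',s_L].
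\]
Recall that $p(s_L)\le\nu\ll\bar\nu$. Hence there is $c>0$ such that $I=[s',s'+c/\bar\nu]$ is contained in $[s',s_L]$ and $p\ge c\bar\nu$ on $I$.

Since $\ell\bar\nu\to0$, Proposition~\ref{pr:led} gives $\int_I\cD\lesssim\bar\nu$. So $\cD(s^*)\lesssim\bar\nu^2$ for some $s^*\in I$. As $\ell\bar\nu^2\le\nu$, estimate~\eqref{ahead} yields $\cM(s^*)\lesssim\nu$. Now~\eqref{forward} on $[s^*,s_L]$ gives
\[
c\bar\nu\le p(s^*)\le p(s_L)+C\cM(s^*)\lesssim\nu .
\]
This is false for large $L$, and the proof is complete.
\end{proof}

\subsection{The blow-up rate}\label{SS:rate}
From now on, $\ell=10$. By Proposition~\ref{pr:all}, after a change of sign, \eqref{decomp} holds on some interval $(0,T_1]$, where $p$ is small, and $p\to0$ as $t\downarrow0$. Also $p>0$, since $u$ is not a soliton. Normalize $s(T_1)=-1$, and let $s_-=\lim_{t\downarrow0}s(t)$.

Letting $s_1\to s_-$ in~\eqref{forward}, we find $p\approx I$, where $I(s)=\int_{s_-}^sp^2<\infty$. Thus $-(1/I)_s\approx1$. Since $I\to0$ as $s\to s_-$, we conclude that $s_-=-\infty$ and $p\approx|s|^{-1}$. Letting $s_1\to-\infty$ in Proposition~\ref{pr:led}, we then get $\int_{-\infty}^s\cN^2\lesssim|s|^{-3}$. The Cauchy--Schwarz inequality on dyadic intervals gives
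\begin{equation}\label{Nint}
\int_{-\infty}^s\Big(\cN+\frac{\cN^2}p\Big)\lesssim|s|^{-1},\qquad\int_{-\infty}^s\cN(p+\cN)\lesssim|s|^{-2}.
\end{equation}
By Lemma~\ref{le:mod}, $|p_s-\theta p^2|\lesssim\cN(p+\cN)$ and $|\lambda_s/\lambda-p|\lesssim\cN$. So $p=\theta I+O(|s|^{-2})$, whence $-(1/I)_s\to\theta^2$. Moreover, the derivative of $\log(p/\lambda^\theta)$ is integrable. Therefore, for some $c_1>0$,
\begin{equation}\label{law}
p\sim\frac1{\theta|s|}\sim c_1\lambda^\theta,\qquad t=\int_{-\infty}^s\lambda^3\sim\frac{\lambda^{3-\theta}}{(3-\theta)c_1}.
\end{equation}
Last, $x_s=\lambda(1+2c_0p,0)+\lambda\tilde\beta$, and $\lambda\tilde\beta$ is integrable by~\eqref{Nint}. This proves Theorem~\ref{thm:rigid}(i), with $\ell_0^{3-\theta}=(3-\theta)c_1$.

\subsection{Optimal regularity}
The function $w$ in~\eqref{decomp} satisfies $\|w\|_{L^2}^2=2qp\approx\lambda^\theta$ and
\begin{equation}\label{eqw}
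w_t+\partial_1(\Delta w+w^3)=\lambda^{-4}(pG_0+G_1)\Big(\frac{\cdot-x}\lambda\Big),
\end{equation}
where $G_1=\tilde\alpha\Lambda Q+\tilde\beta\cdot\nabla Q-3\partial_1(Q^2\e+Q\zeta^2)$. By Lemma~\ref{le:mod} and~\eqref{basic},
\begin{equation}\label{G1}
\|e^{\langle y\rangle/20}G_1\|_{H^{-1}}+\|e^{-\langle y\rangle/20}\e\|_{H^1}\lesssim\cN .
\end{equation}

Given a small $\delta>0$ and a large $M$, we set $L=M^{1-\delta}$, and we take $N$ dyadic with $M^{1-\delta/2}\le N<2M^{1-\delta/2}$. Then $N\ge L^{1+\delta/2}$. By Lemma~\ref{le:seq} and~\eqref{law},
\begin{equation}\label{two}
\lambda\lesssim M^{-1+2\delta}\ \mbox{ on }(0,t_L],\qquad\lambda\ge M^{-1+\delta}\ \mbox{ on }[t_L,T_1].
\end{equation}
On $[t_L,T_1]$, it follows that $\|(Q_{\lambda,x})_{M'}\|_{L^2}\lesssim(M')^{-2}$ for dyadic $M'\ge N$. So, for such times and frequencies, the $L^2$ bounds in~\eqref{h1} and~\eqref{h2} hold for $w$ as well as for $u$.

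\begin{lemma}\label{le:sub}
For every $\rho<\frac\theta2$, we have $u(T_0)\in H^\rho$ and $\sup_{(0,T_1]}\|w\|_{H^\rho}<\infty$.
\end{lemma}

\begin{proof}
Suppose that $u(T_0)\in H^{r'}$ with $r\le r'<1$. Let $M$ be dyadic. By~\eqref{two},
\begin{equation}\label{early}
\|w(t)\|_{L^2}\lesssim M^{-\frac\theta2+2\delta}\quad\mbox{for }t\le t_L .
\end{equation}
Applying~\eqref{h2} with exponent $r'$, between $t_L$ and $T_0$, we obtain
\[
\|u_M(T_0)\|_{L^2}\lesssim M^{-\frac\theta2+2\delta}+M^{-r'-\frac38\delta}.
\]
The supremum $r^*$ of the admissible $r'$ thus satisfies $r^*\ge\min(\frac\theta2-2\delta,r^*+\frac38\delta)$ for all small $\delta$. Hence $r^*\ge\frac\theta2$. The uniform bound follows from~\eqref{early} for $t\le t_L$, and from~\eqref{h1} for $t\ge t_L$, by taking $\delta$ small and $r'$ close to $\frac\theta2$.
\end{proof}

\begin{lemma}\label{le:L4}
For small $t$, we have $\int_0^t\|w\|_{L^4}^4\lesssim\lambda(t)^{1+\theta+\frac1{40}}$.
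\end{lemma}

\begin{proof}
By~\eqref{law}, it suffices to integrate over $[t/2,t]$. Let $\lambda_0=\lambda(t)$, $m=\lambda_0^\theta$ and $W(\tau,y)=\lambda_0w(\lambda_0^3\tau,\lambda_0y)$. The variable $\tau$ ranges over an interval of length $\approx m^{-1}$, on which $\dd\tau\approx\dd s$. Since $\iint w^4=\lambda_0\iint W^4$ and $\theta>1$, it is enough to prove that $\iint W^4\lesssim m^{1+1/40}$.

Lemma~\ref{le:sub} gives $\|W\|_{H^{3/4}}\lesssim m^{1/2-1/480}$. Let $K=m^{-1/30}$. By the Sobolev embedding,
\[
\iint(W_{>K})^4\lesssim m^{-1}K^{-1}m^{2-\frac1{120}}=m^{1+\frac1{40}} .
\]
By~\eqref{eqw} and~\eqref{G1},
\[
\|(\partial_\tau+\partial_1\Delta)W_{\le K}\|_{L^2}\lesssim K(m+\cN+\|W\|_{L^6}^3)\lesssim K(m+\cN).
\]
We split the time interval into $O(m^{-1/2})$ pieces of length at most $m^{-1/2}$. On each piece, \eqref{Str} and~\eqref{Nint} give $\|W_{\le K}\|_{L^6_\tau L^4_y}\lesssim Km^{1/2}$. By H\"older's inequality,
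\[
\iint(W_{\le K})^4\lesssim m^{-\frac12}m^{-\frac16}K^4m^2=m^{\frac65}.\qedhere
\]
\end{proof}

For real $M\ge1$ and $K>0$, define
\[
\cE_M(f)=\int\big(1-e^{-|\xi|^2/M^2}\big)|\widehat f|^2\dd\xi,\qquad\Phi(K)=\int_\R\big(1-e^{-k^2/K^2}\big)\frac{|\widehat F(k)|^2}{1+k^2}\,\dd k .
\]

\begin{proposition}\label{pr:tail}
We have $\sup_{(0,T_1]}\cE_M(w)\lesssim M^{-\theta}$. Moreover, for each $t\in(0,T_1]$,
\[
\lim_{M\to\infty}M^\theta\cE_M(w(t))=\frac{c_1}\theta\,\Gamma\Big(1-\frac\theta2\Big)\int_\R\frac{|k|^\theta|\widehat F(k)|^2}{1+k^2}\,\dd k .
\]
\end{proposition}

\begin{proof}
We take $\delta=10^{-3}$ in the definition of $L$ and $N$.

\smallskip
\textbf{Step 1.} Times $t\le t_L$. We claim that, uniformly for such $t$,
\begin{equation}\label{emit}
\cE_M(w(t))=\int_{-\infty}^{s(t)}p^2\,\Phi(M\lambda)\,\dd s+o(M^{-\theta}).
\end{equation}
Let $K=M\lambda$. Since $\cE_M(w)=2qp-(w,e^{\Delta/M^2}w)$, equation~\eqref{eqw} gives
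\[
\frac{\dd}{\dd s}\cE_M(w)=2qp_s-2\big(pG_0+G_1,e^{\Delta/K^2}(pY+\e)\big)-2\lambda^3(w^3,\partial_1e^{\Delta/M^2}w).
\]
Fix a small $K_0>0$. For $K\ge K_0$, the operators $e^{\Delta/K^2}$ are uniformly bounded for the norm $\|e^{-\langle y\rangle/20}\cdot\|_{H^1}$. So, by Lemma~\ref{le:mod}, \eqref{flux}, \eqref{theta} and~\eqref{G1}, as long as $K\ge K_0$,
\[
\Big|\frac{\dd}{\dd s}\cE_M(w)-p^2\Phi(K)\Big|\le C_{K_0}\cN(p+\cN)+C\lambda^3M\|w\|_{L^4}^4 .
\]
By~\eqref{Nint}, \eqref{two} and Lemma~\ref{le:L4}, the integral of the right-hand side over $(-\infty,s(t_L)]$ is at most
\[
C_{K_0}\lambda(t_L)^{2\theta}+CM\lambda(t_L)^{1+\theta+\frac1{40}}=o(M^{-\theta}).
\]
Let $t'$ be the last time in $(0,t]$ at which $K\le K_0$. At $t'$, both $\cE_M(w)$ and the integral in~\eqref{emit} are $O(K_0^\theta M^{-\theta})$. We integrate over $[t',t]$, let $M\to\infty$, and then let $K_0\to0$. This proves~\eqref{emit}.

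We have $\Phi(K)\lesssim\min(1,K^{-2})$, $\theta<2$ and $M\lambda(t_L)\to\infty$. Substituting $|s|=M^\theta s'$ and using~\eqref{law} and dominated convergence, we find
\[
M^\theta\int_{-\infty}^{s(t_L)}p^2\,\Phi(M\lambda)\,\dd s\longrightarrow c_1\int_0^\infty K^{\theta-1}\Phi(K)\,\dd K .
\]
This is the stated constant, because
\[
\int_0^\infty K^{\theta-1}\big(1-e^{-k^2/K^2}\big)\dd K=\frac1\theta\,\Gamma\Big(1-\frac\theta2\Big)|k|^\theta .
\]

\smallskip
\textbf{Step 2.} Times $t\in[t_L,T_1]$. Let $r\le\rho<\frac\theta2$. The form $\cE_M$ is invariant under $U$, and its symbol is at most $|\xi|^2/M^2$. We use Lemma~\ref{le:sub} for $|\xi|\le N$. For $|\xi|\ge N$, we use \eqref{h1} and~\eqref{h2} with exponent $\rho$. This gives
\begin{align*}
|\cE_M(w(t))-\cE_M(w(t_L))|&\lesssim M^{-2}N^{2-2\rho}+M^{-2}\sum_{M'\ge N}(M')^{2-2\rho}(N/M')^{\frac34}\\
&\lesssim M^{-2\rho-\delta(1-\rho)} .
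\end{align*}
For $\rho$ close enough to $\frac\theta2$, this is $o(M^{-\theta})$. Since $t_L\to0$, Steps 1 and 2 prove the proposition.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[End of the proof of Theorem~\ref{thm:rigid}]
Part (i) was proved in Section~\ref{SS:rate}.

\smallskip
\textbf{Step 1.} Proof of (ii) and (iii) on $(0,T_+)$. By Proposition~\ref{pr:tail}, $\|w_M(t)\|_{L^2}\lesssim\min(\lambda(t),M^{-1})^{\theta/2}$. Together with $\|w\|_{L^2}\approx\lambda^{\theta/2}$ and the persistence of regularity, this gives (ii).

We next use Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}. Let $\mu$ be a finite positive measure on $[0,\infty)$, and let $0<a<1$ and $c>0$. The theorem states that, as $Z\to\infty$,
\[
\int(1-e^{-z/Z})\,\dd\mu(z)\sim c\,\Gamma(1-a)Z^{-a}\quad\Longrightarrow\quad\mu((Z,\infty))\sim cZ^{-a}.
\]
We apply it with $a=\frac\theta2$ to the image of $|\widehat w(t)|^2\dd\xi$ under $\xi\mapsto|\xi|^2$. Since $Q$ is smooth, we obtain~\eqref{tail} for $t\le T_1$.

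On any compact interval of length at most one in $(0,T_+)$, hypothesis~\eqref{hyp} holds for large $L$. So~\eqref{h2} shows that $u(t)-U(t-t')u(t')\in H^1$ for all $t,t'\in(0,T_+)$. As $\theta<2$, \eqref{tail} extends to every $t\in(0,T_+)$.

\smallskip
\textbf{Step 2.} Decay on the right. For small $T_2>0$, Lemma~\ref{le:mono} applies on $[t_1,T_2]$, for all $t_1\in(0,T_2)$, with $z(t)=x_1(t)+1$. As $t_1\downarrow0$, we have $x_1(t_1)\to-\infty$ and $\|w(t_1)\|_{L^2}\to0$, so the term at $t_1$ tends to zero. Since $\|u\|_{L^4}^4\lesssim\lambda^{-2}$, part (i) gives
\[
\int_{x_1>X+1}u^2(T_2)\lesssim e^{-X/2}\int_0^{T_2}e^{x_1(t)/2}\lambda(t)^{-2}\,\dd t\lesssim e^{-X/2}.
\]
In particular, $\int_{x_1>0}x_1u^2(T_2)<\infty$.

\smallskip
\textbf{Step 3.} Global existence. Suppose that $T_+<\infty$. Using~\eqref{reversal}, we can apply Step 2 at the endpoint $T_+$. It gives $T_3\in(T_2,T_+)$ such that $\int_{x_1<0}|x_1|u^2(T_3)<\infty$. We integrate~\eqref{Kato} over $[T_2,T_3]$ with $\varphi=B\tanh(x_1/B)$. Uniformly in $B\ge1$, we obtain
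\[
\int_{T_2}^{T_3}\int|\nabla u|^2\varphi'\le\int_{x_1>0}x_1u^2(T_2)+\int_{x_1<0}|x_1|u^2(T_3)+C .
\]
Letting $B\to\infty$, we find that $u(t)\in H^1$ for almost every $t\in[T_2,T_3]$. This contradicts~\eqref{tail}. Hence $T_+=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:rigid} applied to the solution~\eqref{LY}. No change of sign is needed, because the profile of $\mathcal S$ is $+Q$ by \cite[Theorem 1.1]{LY}.

For part (ii), the case $\|u_0\|_{L^2}<\|Q\|_{L^2}$ is covered by~\cite{BFR}. Suppose that $\|u_0\|_{L^2}=\|Q\|_{L^2}$ and that the lifespan has a finite endpoint. By~\eqref{reversal} and a time translation, we may assume that the lifespan is $(0,T_+)$. Theorem~\ref{thm:rigid}(iii) then shows that $u(t)\notin H^{\theta/2}$ for every $t$, which is a contradiction.
\end{proof}

\end{document}
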